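# The Galois module of totally positive units in real multi-quadratic fields, and the values of Kuroda's unit index

Claude

*Autonomous unpublished manuscript*

*2020 MSC:* Primary 11R27; Secondary 11R33, 11R29, 11R34.

**Abstract.** Let $G$ be a group of exponent 2 and order $2^m$. We determine which $\mathbb Z_2[G]$-lattices occur as the 2-adic completion of the totally positive units of a real $G$-extension of $\mathbb Q$ in which 2 has ramification index at most 2. Besides having the character given by Dirichlet's theorem, the lattice need only have its first cohomology group detected on the subgroups of order 2. Each such lattice occurs for infinitely many fields of odd discriminant in which every unit is totally positive up to sign. As a consequence, Kuroda's unit index takes every value $2^a$ with $0\le a\le (m-2)2^{m-1}+1$. For its totally positive analogue, these are the only values in this class of fields.

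## I. Introduction

Let $G$ be a group of exponent 2 and order $2^m$, and put $R=\mathbb Z_2[G]$. By a *real $G$-field* we mean a totally real Galois extension $K/\mathbb Q$ with a chosen isomorphism of its Galois group with $G$. Write $\mathcal O_K^+$ for the group of totally positive units of $K$, and set
$$U_K=\mathcal O_K^\times\otimes\mathbb Z_2,\qquad U_K^+=\mathcal O_K^+\otimes\mathbb Z_2 .$$
Say that an $R$-lattice $L$ is *of unit type* if $L\otimes\mathbb Q_2$ contains each non-trivial character of $G$ once and does not contain the trivial character. By Dirichlet's theorem, $U_K^+$ is of unit type.

Each character line comes from the fundamental unit of a quadratic subfield $k$. The integral structure records which roots of products of these units lie in $K$. Its coarsest invariants are the indices
$$q(K)=\Bigl(\mathcal O_K^\times:\prod_k\mathcal O_k^\times\Bigr),\qquad q^+(K)=\Bigl(\mathcal O_K^+:\prod_k\mathcal O_k^+\Bigr).$$
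The first of these governs the class number (see [11], [17]).

**Proposition 1.1 (Kuroda).** *For every real $G$-field $K$,*
$$h_K=2^{-m(2^{m-1}-1)}\,q(K)\prod_k h_k .$$

One is thus led to ask which modules, and which indices, actually occur. For $m=2$ the possible systems of fundamental units are known from the work of Kuroda and Kubota [10]. For larger $m$, Wada [17] gave an algorithm for a given field, and many particular triquadratic families have been treated, recently in [5]. The corresponding question for fields of type $(p,p)$ was studied by Bouvier and Payan [3]. Restrictions on unit lattices were obtained by Burns, Lim and Maire [4] and by Bouazzaoui and Lim [2].

The closest general realization theorem in the literature is that of Kataoka and Ozaki [7]. For a finite $p$-group, they construct an extension whose unit module is prescribed up to free summands. The base field is part of their construction. When the base is $\mathbb Q$ there is no room for a free summand, and a further condition appears.

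Call $L$ *admissible* if it is of unit type and
$$\bigcap_{g\neq1}\,(L^g+2L)=2L,$$
where $L^g$ is the sublattice fixed by $g$. Our main result, Theorem 5.3, states that the admissible lattices are exactly the modules $U_K^+$ of real $G$-fields in which 2 has ramification index at most 2. It also realizes $\{\pm1\}\times L$ as the full module $U_K$ for every admissible $L$. Theorem 6.2 gives the consequences for the two indices. We do not classify the fields in which 2 has ramification index 4, nor the modules $U_K$ in which $\{\pm1\}$ is not a direct summand.

The proof describes $U_K^+$ as the kernel of a matrix of Fox derivatives, formed from Koch's presentation [8] as in Morishita's analogy between primes and links [14]. Chebotarev's theorem controls only a small part of this matrix, the analogue of Milnor's link homotopy invariants [13]. We reach the rest by allowing many auxiliary primes to be ramified or not, independently of each other. The idea of controlling deep 2-adic information by varying several primes at once is due to Smith [16]; for related work on multi-quadratic fields, see Koymans and Pagano [9]. The exponential sum estimate we need is that of Babai, Nisan and Szegedy [1].

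A special difficulty at the prime 2 is that quadratic reciprocity ties the rows of the matrix to its columns. Proposition 3.4 makes this constraint explicit. In Section IV we use groups of four primes congruent to 3 modulo 4 to separate the rows we prescribe from the columns we prescribe.

## II. Admissible Lattices and the Maximal Order

Let $\mathfrak m$ be the maximal ideal of $R$, and let $\mathcal M=\prod_\chi\mathbb Z_2$ be the maximal order of $\mathbb Q_2[G]$. Then $2^m\mathcal M\subset R$ and $\mathfrak m\subset2\mathcal M$. For $g\ne1$, put
$$e_g=(1-g)/2,\qquad Y_g=(1-g)R=R\cap e_g\mathbb Q_2[G].$$

**Proposition 2.1 (Forms of admissibility).** *For $L$ of unit type, the following are equivalent.*

1. *$L$ is admissible.*
2. *The restriction map $H^1(G,L)\to\prod_{g\ne1}H^1(\langle g\rangle,L)$ is injective.*
3. *For some non-trivial elements $g_1,\dots,g_n$ generating $G$, with repetition allowed, there is an $R$-linear map $L\to\bigoplus_iY_{g_i}$ which is injective modulo 2.*

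*Proof.* Since $L^G=0$, we have $H^1(G,L)[2]=(L/2L)^G$. The class of $l$ restricts to zero on $\langle g\rangle$ exactly when $l\in L^g+2L$. So (1) and (2) are equivalent. Also (3) implies (1), because $g$ fixes no non-zero element of $Y_g$.

Assume (1), and let $l\notin2L$. Choose $g$ with $l\notin L^g+2L$. As $L/L^g$ is torsion-free, there is a linear form $\phi:L\to\mathbb Z_2$ vanishing on $L^g$ with $\phi(l)$ odd. The map $x\mapsto\sum_{h\in G}\phi(hx)h$ is $R$-linear and is killed by $1+g$, so it takes values in $Y_g$. It is non-zero modulo 2 on $l$. Take one such map for each non-zero class in $L/2L$, and add zero maps until the $g_i$ generate $G$. ∎

**Proposition 2.2 (Necessity).** *If $K$ is a real $G$-field in which 2 has ramification index at most 2, then $U_K^+$ is admissible.*

*Proof.* Let $K^+$ be the group of totally positive elements. The $G$-invariants of the signature group $K^\times/K^+$ are represented by $\pm1$, so Hilbert's Theorem 90 gives $H^1(G,K^+)=0$. Hence a cocycle with values in $\mathcal O_K^+$ has the form $g\mapsto\alpha^{g-1}$, where $\alpha\in K^+$ generates a $G$-invariant ideal.

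Suppose that its class is trivial on every subgroup of order 2. By hypothesis, it is then trivial on every inertia group. So $\alpha$ is a unit times an element of the inertia field, and its valuation at each prime is divisible by the ramification index. Thus $\alpha$ is a positive rational number times an element of $\mathcal O_K^+$, and the class is trivial. Now apply Proposition 2.1. ∎

For $g,h\ne1$, define
$$\mathcal H_{g,h}=\begin{cases}e_gR&\text{if }g=h,\\ 2e_ge_hR&\text{if }g\ne h,\end{cases}\qquad \mathcal H^k_{g,h}=\mathcal H_{g,h}\cap e_ge_h\mathfrak m^k,$$
where $\mathfrak m^k=R$ for $k\le0$. The $R$-linear maps $Y_g\to Y_h$ are the multiplications by elements of $\mathcal H_{g,h}$. Indeed, for $g\neq h$ the module $Y_h$ is free over $\mathbb Z_2[\langle g\rangle]$, so the kernel of $1+g$ on it is $(1-g)Y_h$. We omit the subscripts when they are determined by the row and column of a matrix.

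**Lemma 2.3.** *Let $k\ge1$.*

1. *If $g\ne h$, then $\mathcal H^k_{g,h}=2e_ge_h\mathfrak m^{k-1}$. If $x\in\mathcal H_{g,g}$ and $2x\in\mathcal H^{k+1}_{g,g}$, then $x\in\mathcal H^k_{g,g}$.*
2. *$\mathcal H^a_{g,h}\mathcal H^b_{h,h'}\subset\mathcal H^{a+b}_{g,h'}$ for all $a$ and $b$.*
3. *Let $g_1,\dots,g_n$ generate $G$. Then $\mathcal H^k_{g,h}/\mathcal H^{k+1}_{g,h}$ is killed by 2. It is spanned by the products of $2^ke_ge_h$ with $k-1$ of the $e_{g_i}$ if $g\neq h$, and with $k$ of them if $g=h$. Repetition is allowed.*
4. *If $v\in Y_g$ is $G$-invariant modulo 2, then $v\mathcal H^1_{g,h}\subset2Y_h$.*

*Proof.* The ring $e_ge_hR$ is the group ring of a complement of $\langle g,h\rangle$. If the $\sigma_s$ form a basis of that complement, the $k$th power of its maximal ideal has basis $2^{\max(0,k-|I|)}\prod_{s\in I}(1-\sigma_s)$. This gives (1).

Part (2) follows from (1) and the fact that $2e_h\in\mathfrak m$. Part (3) holds because the ideal $e_g\mathfrak m$ is generated by the elements $2e_ge_{g_i}$. For (4), an element of $\mathcal H^1_{g,h}$ acts on $Y_g$ as an element of $\mathfrak m$, so it sends $v$ into $2R\cap Y_h=2Y_h$. ∎

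## III. Units and the Linking Matrix

Let $\mathfrak G$ be the maximal pro-2 quotient of the absolute Galois group of $\mathbb Q$. For a finite set $S$ of odd primes, let $\Pi_S$ be its largest quotient unramified outside $S\cup\{\infty\}$. Let $\mathcal F_S$ be the free pro-2 group on symbols $x_r$, $r\in S$.

For each $r\in S$, choose a decomposition group in $\mathfrak G$, a generator $\tau_r$ of its inertia group, and a Frobenius element $\varphi_r$ in it. Choose also a complex conjugation $c$. The assignment $x_r\mapsto\tau_r$ maps $\mathcal F_S$ onto $\Pi_S$. Finally, choose $y_r,y_\infty\in\mathcal F_S$ mapping to the images of $\varphi_r$ and $c$. We call all these choices a *frame* on $S$.

**Proposition 3.1 (Koch [8, §11.4]).** *For any frame, the kernel of $\mathcal F_S\to\Pi_S$ is the closed normal subgroup generated by the elements $y_rx_ry_r^{-1}x_r^{-r}$, $r\in S$.*

Write $\partial_u$ for the Fox derivative with respect to $x_u$. Thus $\partial_u(ff')=\partial_uf+f\,\partial_uf'$ and $f-1=\sum_u(\partial_uf)(x_u-1)$.

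Suppose that $\rho:\mathcal F_S\to G$ is surjective, that $g_r=\rho(x_r)\neq1$ for all $r$, and that $\rho(y_r)=\rho(y_\infty)=1$. Then $\rho$ defines a real $G$-field $K$ of odd discriminant. Its *linking matrix* is
$$A=(A_{ru}),\qquad A_{ru}=e_{g_r}\,\rho(\partial_uy_r)\,e_{g_u}\in\mathcal M .$$
Each row of $A$ has sum zero. Put $Y=\bigoplus_rY_{g_r}$, and let $Y^0$ consist of the vectors in $Y$ with sum zero. Define $\Phi:Y\to Y^0$ by $\Phi(v)=2vA$. We write $\varepsilon_r$ for coordinate vectors.

**Proposition 3.2 (Kernel and cokernel of the linking matrix).** *The 2-part of the narrow class group of $K$ is $Y^0/\Phi(Y)$. The class of a prime above $r$ is represented by $[y_r]=(\rho(\partial_uy_r)(1-g_u))_u$. Moreover, $U_K^+\cong\ker\Phi$.*

*Proof.* The Fox derivatives identify the abelianization of $\ker\rho$ with $\{b\in R^S:\sum b_u(1-g_u)=0\}$; see [15, §5.6]. Here $x_u^2$ corresponds to $(1+g_u)\varepsilon_u$. The quotient by these elements is identified with $Y^0$ through $b\mapsto(b_u(1-g_u))_u$. The relation at $r$ becomes $(1-g_r)[y_r]$. The conjugates of the $x_u^2$ generate the inertia groups over $K$, so the first two assertions follow from Proposition 3.1 and class field theory. In particular, $\Phi$ has finite cokernel, and $\ker\Phi$ has rank $2^m-1$.

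Fix $\nu\ge3$. By Chebotarev's theorem, there is a finite set $T$ of primes split in $K(\mu_{2^\nu})$ such that any unit which is a $2^\nu$th power modulo all primes above $T$ is a $2^\nu$th power in $K(\mu_{2^\nu})$. Complex conjugation acts by $-1$ on $\mu_{2^\nu}$, so $H^1(K(\mu_{2^\nu})/K,\mu_{2^\nu})$ is killed by 2. The square of such a unit is therefore a $2^\nu$th power in $K$. It follows that the reduction map
$$U_K^+\longrightarrow\prod_{p\in T}(\mathcal O_K/p)^\times\otimes\mathbb Z/2^\nu\cong(R/2^\nu)^T$$
has kernel contained in $2^{\nu-2}U_K^+$.

Extend the frame to $S\cup T$, multiplying each $y_r$ by a suitable element of the normal closure of the $x_p$, $p\in T$. Repeat the first computation, dividing also by the $x_p^{2^\nu}$. The relations at $T$ vanish, and those at $S$ give a map
$$(\Phi,\Phi'):Y\to Y^0\oplus(R/2^\nu)^T .$$
Its cokernel is the Galois group of the largest abelian 2-extension of $K$ unramified outside $T\cup\{\infty\}$ whose inertia groups are killed by $2^\nu$. The kernel of the map from $(R/2^\nu)^T$ to this group is $\Phi'(\ker\Phi)$. By class field theory, it is also the image of $U_K^+$.

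So $\ker\Phi$ maps onto $U_K^+/2^{\nu-2}$. The ranks agree, and hence the two lattices are isomorphic modulo $2^{\nu-2}$. The finite non-empty sets of such isomorphisms have a non-empty inverse limit, which completes the proof. ∎

**Lemma 3.3.** *Suppose that $\mathcal O_K^\times\ne\pm\mathcal O_K^+$. Then there are a character $\chi\ne1$ and a vector $v\in\ker\Phi$, invariant modulo 2, such that $v_r\notin2Y_{g_r}$ whenever $\chi(g_r)=-1$.*

*Proof.* The group $\mathcal O_K^\times/\pm\mathcal O_K^+$ has a non-trivial $G$-invariant element. So some unit has the signature of $\sqrt d$, where $d$ is the discriminant of the quadratic subfield belonging to some $\chi\neq1$. The ideal $(\sqrt d)$ is then narrowly principal. It is the product of all primes above the $r$ with $\chi(g_r)=-1$.

Let $s_r$ be the sum of a set of coset representatives for $\langle g_r\rangle$. Then $\sum_{r\mid d}s_r[y_r]=\Phi(v')$ for some $v'\in Y$. The norm element $s_r(1+g_r)$ kills $Y$, so $2s_r[y_r]=\Phi(s_r(1-g_r)\varepsilon_r)$. Take $v=\sum_{r\mid d}s_r(1-g_r)\varepsilon_r-2v'$. ∎

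Next we describe how a frame changes when a prime is added. Let $z\mapsto z^*$ be the linear involution of a group ring which inverts group elements.

**Proposition 3.4 (Reciprocity for one new prime).** *Fix a frame on $S$. Let $\theta$ map the free pro-2 group on the $x_r$ and one further symbol $x$ onto a finite group $H$. Assume that the normal closure $B$ of $b=\theta(x)$ is elementary abelian, and let the group ring act on $B$ through conjugation. Let $\omega$ be a finite word in the $x_r$, and let $\epsilon\in\{0,1\}$. Assume that*
$$b_r=(\partial_r\omega)^*\,b$$
*commutes with $\theta(x_r)$ for each $r\in S$.*

*Then $\theta(\omega)$ commutes with $b$. For infinitely many primes $\ell$, there is a frame on $S\cup\{\ell\}$, with $x_\ell=x$, whose words satisfy*
$$\theta(y_r')=b_r\theta(y_r)\quad(r\in S),\qquad\theta(y'_\infty)=b^\epsilon\theta(y_\infty),\qquad\theta(y'_\ell)\in\theta(\omega y_\infty^\epsilon)B .$$

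*Proof.* The first claim follows from $\omega^{-1}-1=\sum_r(x_r^{-1}-1)(\partial_r\omega)^*$.

Let $J$ be the normal subgroup of $H$ generated by the elements $\theta(y_rx_ry_r^{-1}x_r^{-r})$ and the commutator $[\theta(y_\infty)^\epsilon,b]$. Let $B_1$ be the image of $B$ in $H/J$. By Proposition 3.1, $\theta$ induces a map $\psi_0:\mathfrak G\to\Pi_S\to H/J$. This makes $B_1$ a Galois module, and the element $\gamma=\omega(\tau)c^\epsilon$ of $\mathfrak G$ fixes $b$.

There are finitely many cocycles $\alpha$ with values in $\operatorname{Hom}(B_1,\mathbb F_2)$ which are unramified outside $S\cup\{2,\infty\}$. Each of them satisfies
$$\alpha(\gamma)(b)=\sum_{r\in S}\alpha(\tau_r)(b_r)+\epsilon\,\alpha(c)(b),\tag{3.1}$$
because $\alpha(\omega(\tau))=\sum_r(\partial_r\omega)\alpha(\tau_r)$. Choose a finite quotient of $\mathfrak G$ through which $\psi_0$ and all these cocycles factor. Then choose an odd prime $\ell\notin S$ having a Frobenius element $\varphi_\ell$ equal to $\gamma$ in that quotient.

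Define local cocycles with values in $B_1$ by
$$\xi_r(\tau_r)=0,\quad \xi_r(\varphi_r)=b_r;\qquad\xi_\infty(c)=\epsilon b;\qquad\xi_\ell(\tau_\ell)=b,\quad \xi_\ell(\varphi_\ell)=0 .$$
These exist since $\tau_r$ fixes $b_r$, while $c^\epsilon$ and $\varphi_\ell$ fix $b$. Their local Tate pairings with $\alpha$ are $\alpha(\tau_r)(b_r)$, $\epsilon\alpha(c)(b)$ and $\alpha(\varphi_\ell)(b)$. By (3.1), these add up to zero.

Poitou–Tate duality says that local classes, taken modulo given local conditions, come from a global class exactly when they annihilate the dual Selmer group [12, Theorem 2.3.4]. Take the zero condition at $S\cup\{\infty\}$ and the unramified condition elsewhere. The dual Selmer group is represented by some of the $\alpha$. We obtain a global cocycle $\xi$ which is unramified outside $S\cup\{\ell,\infty\}$, is cohomologous to $\xi_r$ and $\xi_\infty$ locally, and has $\xi(\tau_\ell)=b$.

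The homomorphism $\psi=\xi\psi_0$ factors through $\Pi_{S\cup\{\ell\}}$. It is onto $H/J$, since its image contains a conjugate of each generator. We may therefore conjugate each pair $(\tau_r,\varphi_r)$, and also $c$, so that
$$\psi(\tau_r)=\theta(x_r),\qquad\psi(\varphi_r)=b_r\theta(y_r),\qquad\psi(c)=b^\epsilon\theta(y_\infty)$$
in $H/J$. Any words for the resulting frame satisfy the assertions modulo $J$.

Let $J'\subset J$ be the image under $\theta$ of the kernel of $\mathcal F_{S\cup\{\ell\}}\to\Pi_{S\cup\{\ell\}}$. Modulo $[J,H]$, the new relation at $r$ has the same image as the old one, because $b_r$ commutes with $\theta(x_r)$. The relation at $\ell$ has the same image as $[\theta(y_\infty)^\epsilon,b]$. Thus $J=J'[J,H]$, and $J=J'$ since $H$ is nilpotent. So we can change the words by relations to make the assertions hold in $H$. ∎

## IV. A Collection of Multi-Quadratic Fields

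Fix non-trivial elements $g_1,\dots,g_n$ generating $G$, and integers $N\ge2$ and $M\ge1$. We first construct an index set $S$, and then attach a prime to each index.

The set $S$ is divided into $n$ *families*. A member $r$ of family $i$ has *type* $g_r=g_i$. Family $i$ contains two *anchors* $a_i,a_i'$ and four indices $\ell_{i1},\dots,\ell_{i4}$. All other indices are called *switches*. Each switch is attached to an anchor and belongs to the family of that anchor.

The switches are defined as follows. A *label of level $k$*, for $1\le k<N$, is a sequence $(i;w_0,\dots,w_k)$ in which the $w_s$ are anchors and $w_1$ has type $g_i$. For every label we take $M$ *clusters* $(q_0,\dots,q_k)$ of new switches, with $q_s$ attached to $w_s$. Order $S$ with the anchors first, the switches next, and the $\ell_{ij}$ last, in lexicographic order.

The following subsets of $S$ are called *links*:

* $\{w,q\}$, for each switch $q$ with anchor $w$;
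* $\{a_i,\ell_{i1}\}$, $\{a_i',\ell_{i1}\}$ and $\{a_i,\ell_{i4}\}$, for each $i$;
* $\{q_0,\dots,q_k,\ell_{i2}\}$, for each cluster whose label begins with $i$.

Every link contains two members of the same type. Two links with the same last member have no other member in common.

For a link $J$ with two members, let $\omega_J=x_r$, where $r$ is the earlier one. For a link of the third kind, let $\omega_J=[\dots[[x_{q_0},x_{q_1}],x_{q_2}],\dots,x_{q_k}]$. For $r\in S$, let $\omega_r$ be the product, in any order, of the $\omega_J$ over the links with last member $r$. If $r$ is one of the $\ell_{ij}$, let $c_r$ be the product of the $x_{\ell_{i'j'}}$ with $\ell_{i'j'}<r$, in decreasing order.

Let $\Gamma$ be the group of exponent 2 with basis $\gamma_r$, $r\in S$. Put $\Lambda=\mathbb F_2[\Gamma]$, $X_r=\gamma_r-1$, and $X^I=\prod_{r\in I}X_r$. Let $\mathfrak a_u$ be the ideal generated by $X_u$ and the $X^{J\setminus\{u\}}$ for links $J$ containing $u$. Set $\mathcal V=\bigoplus_u\Lambda/\mathfrak a_u$, and define
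$$\theta:\mathcal F_S\to\mathcal V\rtimes\Gamma,\qquad\theta(x_r)=(\varepsilon_r,\gamma_r).$$
The $u$-component of $\theta(f)$ is $\partial_uf$ modulo $\mathfrak a_u$. The element $\theta(x_r)$ lies in the elementary abelian normal subgroup
$$B_r=(\Lambda\varepsilon_r+X_r\mathcal V)\times\langle\gamma_r\rangle .$$

**Lemma 4.1.** *There are distinct, arbitrarily large primes indexed by $S$, and a frame on them, such that $\theta(y_\infty)$ is the product of all the $\theta(x_{\ell_{ij}})$ in decreasing order, and $\theta(y_r)\in h_rB_r$, where $h_r$ is as follows.*

1. *If $r$ is an anchor, $h_r$ is a product of the $\theta(x_u)$ over the links $\{r,u\}$.*
2. *If $r$ is a switch with anchor $w$, then $h_r=b_r\theta(x_w)$. Here $b_r\in\mathcal V$ is supported on the link $J$ of the third kind containing $r$, and its $u$-component is a multiple of $X^{J\setminus\{r,u\}}$.*
3. *If $r$ is one of the $\ell_{ij}$, then $h_r=\theta(\omega_rc_r)$.*

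*Proof.* Apply Proposition 3.4 to each index $\ell$ in turn, with $\theta$ restricted to the indices up to $\ell$. Take $\omega=\omega_\ell$, and take $\epsilon=1$ exactly for the $\ell_{ij}$. We need only compute the elements $b_r$ and check the commutation hypothesis.

First replace $\omega$ by a single $\omega_J$. If $J=\{r,\ell\}$, then $b_r=\theta(x_\ell)$. Its commutator with $\theta(x_r)$ is $X_\ell\varepsilon_r+X_r\varepsilon_\ell=0$.

Now let $|J|\ge3$ and $r\in J\setminus\{\ell\}$. For $z$ in the group ring of the free group on $J\setminus\{\ell\}$, with augmentation zero, we have
$$z\,\theta(x_\ell)=z\varepsilon_\ell+X_\ell\sum_u(\partial_uz)\varepsilon_u\in\mathcal V .$$
Take $z=(\partial_r\omega_J)^*$. Setting $x_s=1$ for any $s\in J\setminus\{r,\ell\}$ makes $\omega_J$ trivial, and hence kills $z$. So the image of $z$ in $\Lambda$ is divisible by $X_s$, and so is that of $\partial_uz$ for $u\ne s$. Thus $b_r$ has the form stated in (2). It follows that $X_rb_r=0$, which is the required commutation.

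By the first claim of Proposition 3.4, each $\theta(\omega_J)$ now commutes with $\theta(x_\ell)$. The product rule then shows that the $b_r$ for $\omega_\ell$ are those just computed for its factors. ∎

Let $t=(t_q)$ assign 0 or 1 to each switch. Delete the switches with $t_q=0$, setting $x_q=1$ in all words, and put $\rho_t(x_r)=g_r$ for the remaining indices. Each family has four indices $\ell_{ij}$, so Lemma 4.1 gives $\rho_t(y_\infty)=1$ and $\rho_t(y_r)\in\langle g_r\rangle$.

If $\rho_t(y_r)=g_r$, replace $y_r$ by $y_rx_r$. This changes only the derivative $\partial_ry_r$, and the need for it depends on $t$ only when $r$ is an anchor. We obtain a real $G$-field $K_t$ with linking matrix $A=A(t)$.

In each family, replace the four rows $\ell_{ij}$ of $A$ by
$$\delta_i=\ell_{i2}-\ell_{i3},\qquad\eta_i=\ell_{i2}-\ell_{i1},\qquad\eta_i'=\ell_{i4}-\ell_{i3},\qquad\zeta_i=\ell_{i1}.$$
This is a change of coordinates in the source $Y$ of $\Phi$. Let $Q$ be the set of switches with $t_q=1$. The rows now fall into the sets
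$$Q,\qquad D=\{\delta_i\},\qquad E=\{\eta_i,\eta_i',a_i,a_i'\},\qquad Z=\{\zeta_i\}.$$
The columns fall into $Q$, $P=\{\ell_{ij}\}$ and $W=\{a_i,a_i'\}$. We write 1 for an entry equal to $e_g$ in a row and column of type $g$.

**Lemma 4.2.**

1. *All entries outside the rows $Z$ lie in $\mathcal H$.*
2. *Modulo $\mathcal H^1$, each row outside $Z$ is supported on the columns of its own family, and the rows $\delta_i$ are zero. A row $q\in Q$ has 1 in column $q$ and in the column of its anchor, and 0 elsewhere. The block $A_{EP}$ is congruent to an invertible matrix.*
3. *Modulo $2\mathcal M$, the row $\zeta_i$ has 1 in columns $a_i$ and $a_i'$, and 0 in all other columns of the families $j\ge i$.*

*Proof.* For (1), let $r$ and $u$ have different types. We compute $\rho_t(\partial_uy_r)$ modulo the ideal $(2,g_r-1,g_u-1)$, whose product with $e_{g_r}e_{g_u}$ is $\mathcal H_{g_r,g_u}$.

The image of $\mathfrak a_u+(X_r)$ is zero in this quotient, and so is that of $X^{J\setminus\{r,u\}}$ for any link $J$. Indeed, $J$ has two members of the same type, and these cannot be $r$ and $u$. So the monomial maps to a multiple of $g_r-1$, of $g_u-1$, or of a square $(g-1)^2$.

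Generators from the family of $r$ act trivially and have zero $u$-derivative. By Lemma 4.1, the only remaining contribution comes from the part of $c_r$ belonging to earlier families. It is the same for the four rows $\ell_{ij}$ of a family, so it cancels in $\delta_i$, $\eta_i$ and $\eta_i'$.

Modulo $\mathfrak m$, the element $\rho_t(\partial_uy_r)$ is the parity of the exponent sum of $x_u$ in $y_r$. For $u\ne r$ it is given by Lemma 4.1, and for $u=r$ it is determined by $\rho_t(y_r)=1$. On the columns $\ell_{i1},\dots,\ell_{i4},a_i,a_i'$, the four original rows $\ell_{ij}$ are
$$(0,0,0,0,1,1),\quad(1,1,0,0,0,0),\quad(1,1,0,0,0,0),\quad(1,1,1,0,1,0).$$
On the first four of these columns, the rows $\eta_i,\eta_i',a_i,a_i'$ are therefore
$$(1,1,0,0),\quad(0,0,1,0),\quad(1,0,0,1),\quad(1,0,0,0).$$
These are independent over $\mathbb F_2$. The other statements are read off in the same way. ∎

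By Lemma 2.3(2) and the geometric series, a matrix over $\mathcal H$ which is invertible modulo $\mathcal H^1$ is invertible over $\mathcal H$. We may thus use the rows $Q$ to clear the columns $Q$. Let $\hat A$ be the matrix that remains. Its block $\hat A_{EP}$ is congruent to $A_{EP}$ modulo $\mathcal H^1$, so we may next use the rows $E$ to clear the columns $P$. This leaves a matrix $C(t)$ with rows $D\cup Z$ and columns $W$. Its entries lie in $\mathcal M$, and its rows have sum zero.

The rows $D$ of $C(t)$ form the matrix
$$f(t)=\hat A_{DW}-\hat A_{DP}\hat A_{EP}^{-1}\hat A_{EW},\tag{4.1}$$
whose entries lie in $\mathcal H^1$. Lemma 4.2 also gives
$$C_{\zeta_i,a_i'}\equiv1,\qquad C_{\zeta_i,a_j'}\equiv0\quad(j>i)\pmod{2\mathcal M}.\tag{4.2}$$

## V. Realization of Admissible Lattices

A function of variables $t_q\in\{0,1\}$ with values in an abelian group has a unique expansion $\sum_Ic_It^I$, where $t^I=\prod_{q\in I}t_q$. The coefficients are integer combinations of its values. Its *degree* is the largest $|I|$ with $c_I\ne0$. We write $\mathbb E$ for the average. The next lemma is a form of the estimate in [1].

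**Lemma 5.1.** *Let $k\geq 1$, and consider variables $t_{js}$ with $1\le j\le M$ and $0\le s\le k$. Let $\pi$ have degree at most $k$ and values in a finite abelian group $V$. If $h:V\to\mathbb C$ satisfies $|h|\le1$, then*
$$\Bigl|\mathbb E\,(-1)^{\sum_j\prod_st_{js}}\,h(\pi(t))\Bigr|\le|V|\,(1-2^{-k})^{M/2^{k+1}}.$$

*Proof.* By Fourier expansion, it suffices to prove the bound without the factor $|V|$ when $h$ is a character. Group the variables according to $s$, and apply the Cauchy–Schwarz inequality once for each of the $k+1$ groups. The $2^{k+1}$th power of the left side is then at most the average of the multiplicative difference of the summand taken in all $k+1$ groups. Every monomial of $\pi$ omits some group, so $\pi$ disappears. What remains is
$$\mathbb E\,(-1)^{\sum_j\prod_s(t_{js}-t'_{js})}=(1-2^{-k})^M.\qquad∎$$

Let $\mathcal T$ be the direct sum of the groups $\mathcal H^1_{g_i,g_w}/\mathcal H^N_{g_i,g_w}$ over all $i$ and all anchors $w\ne a_i$. Omitting the entries $(\delta_i,a_i)$ from $f(t)$ gives an element $\bar f(t)$ of $\mathcal T$.

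**Proposition 5.2 (Prescribing the reduced matrix).** *If $M$ is large enough in terms of $N$ and $g_1,\dots,g_n$, then $t\mapsto\bar f(t)$ is onto $\mathcal T$.*

*Proof.* The finite group $\mathcal T$ does not depend on $M$. It is therefore enough to show that $\mathbb E\,\xi(\bar f(t))\to0$ as $M\to\infty$ for each non-trivial character $\xi$, uniformly in the choices of Lemma 4.1. Let $\mathcal T_k$ be the subgroup with entries in $\mathcal H^k$, and take the largest $k$ for which $\xi$ is non-trivial on $\mathcal T_k$.

*Choice of a label.* To a label $(i;w_0,\dots,w_k)$, attach the matrix $z$ whose only non-zero row is $\delta_i$, and which there equals
$$2^ke_{g_{w_0}}\cdots e_{g_{w_k}}(\varepsilon_{w_0}+\varepsilon_{w_1}).$$
By Lemma 2.3(3), these matrices span $\mathcal T_k/\mathcal T_{k+1}$. For a column $w$ whose type is not $g_i$, take $w_0=w$ and $w_1=a_i$. For a column $w\ne a_i$ of type $g_i$, take $w_1=w$, and let $w_0$ be either $a_i$ or a column already treated.

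So some label has $\xi(z)=-1$. Call the variables in its $M$ clusters *free*, and fix all other variables arbitrarily. We will bound the average over the free variables.

*Weights.* Say that an $\mathcal H$-valued function of the free variables has *weight $e$* if the coefficient of each $t^I$ lies in $\mathcal H^{|I|+e}$. Weights add under multiplication. To regard an entry of $A$ as a function of all $t$, set $t_q=1$ in it whenever the switch $q$ indexes its row or column.

For a free variable, $\rho_t$ sends $X_q$ to $t_q(g_q-1)$. Hence every entry outside the rows $Z$ has weight 0, with one exception. The diagonal entry at an anchor $w$ contains the extra term $-e_{g_w}(1-\rho_t(y_w))/2$, caused by the replacement of $y_w$ by $y_wx_w$. This has weight $-1$ by Lemma 2.3(1).

A factor 2 raises the weight to 1. So does a factor $X_r$ for which $r$ is not free, or indexes the row or column. For a switch $q$, every generator of $\mathfrak a_q$ has such a factor. By Lemma 4.1(2), the off-diagonal entries of $A_{QQ}$ therefore have weight 1.

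For a link $J$ of the third kind, with cluster $I$, the derivatives of $\omega_J$ in $\Lambda$ are $X^{I\setminus\{q\}}$ at $q=q_0,q_1$, and zero elsewhere. Lemma 4.1(3) now gives
$$A_{DQ}=A^\flat+(\text{weight }1).$$
Here $A^\flat$ is supported in row $\delta_i$ and the columns $q=q_0,q_1$ of the free clusters $I$, where its entries are $2^ke_{g_{w_0}}\cdots e_{g_{w_k}}t^{I\setminus\{q\}}$.

*Clearing the switches.* Write $A_{QQ}=\Delta-A'$, with $\Delta$ its diagonal. The geometric series shows that $\Delta^{-1}$ has weight 0. Let $\mathbf t$ be the diagonal matrix of all the $t_q$, which has weight $-1$. The inverse of $A_{QQ}$, extended by zero to all switches, is
$$\sum_{j\ge0}(\mathbf t\Delta^{-1}A')^j\,\mathbf t\Delta^{-1}.$$
It has weight $-1$. Hence the rows $E$ of $\hat A$ have weight $-1$.

In the rows $D$ of $\hat A$, all terms have weight 0 except the one coming from $A^\flat$. Since $A^\flat$ has entries in $\mathcal H^k$, that term can be computed modulo $\mathcal H^{k+1}$ from Lemma 4.2(2). We find that, modulo $\mathcal H^{k+1}$,
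$$\hat A_{DW}\equiv z\sum_{I\text{ free}}t^I+(\text{weight }0),\qquad\hat A_{DP}\equiv(\text{weight }0).$$

*The estimate.* Let $\pi(t)$ record these two weight 0 terms modulo $\mathcal H^{k+1}$, together with the rows $E$ of $\hat A$ modulo $\mathcal H^k$. Then $\pi$ has degree at most $k$, and its values lie in a finite group independent of $M$.

The entries of $\hat A_{DP}$ lie in $\mathcal H^1$. So (4.1) shows that $f(t)-z\sum_It^I$ is determined modulo $\mathcal H^{k+1}$ by $\pi(t)$. Thus $\xi(\bar f(t))$ has the form considered in Lemma 5.1, and the required bound follows. ∎

**Theorem 5.3 (Classification Theorem).** *For an $R$-lattice $L$, the following are equivalent.*

1. *$L$ is admissible.*
2. *$L\cong U_K^+$ for some real $G$-field $K$ in which 2 has ramification index at most 2.*
3. *There are infinitely many real $G$-fields $K$ of odd discriminant with $U_K^+\cong L$ and $\mathcal O_K^\times=\{\pm1\}\times\mathcal O_K^+$.*

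*Proof.* Clearly (3) implies (2), and (2) implies (1) by Proposition 2.2. Assume (1).

By Proposition 2.1, we may regard $L$ as a submodule of $Y_*=\bigoplus_{i=1}^nY_{g_i}$ with torsion-free quotient. Let $Y_*^0$ be the submodule of vectors with sum zero. Since $Y_*/Y_*^0$ is the augmentation ideal, $Y_*/L$ and $Y_*^0$ have the same character. Choose a map $\Psi:Y_*\to Y_*^0$ with kernel $L$ and finite cokernel. After doubling it, we may assume that its matrix $(\Psi_{ij})$ has entries in $\mathcal H^1$.

When we evaluate a matrix at a character $\chi\neq1$, we retain the rows and columns whose types satisfy $\chi(g)=-1$. Choose $\kappa\ge0$ so that, for every $\chi\ne1$, the row span of $\chi(\Psi)$ contains $2^\kappa$ times every integral vector with sum zero. Set $N=\kappa+m+1$.

Let $f_*$ have the entry $\Psi_{ij}$ at $(\delta_i,a_j)$, and 0 at $(\delta_i,a_j')$. Carry out the construction of Section IV with $M$ large. Proposition 5.2 provides $t$ with
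$$f(t)\equiv f_*\pmod{2^N\mathcal M}.$$
This includes the omitted entries, since all rows have sum zero. Put $K=K_t$ and $C=C(t)$, and form $C_*$ from $C$ by replacing $f(t)$ with $f_*$.

Fix $\chi\neq 1$. By (4.2), the rows $Z$ of $\chi(C_*)$ can be used to clear the coordinates $a_j'$ of any integral vector. So the row span of $\chi(C_*)$ contains $2^\kappa$ times every integral vector with sum zero. Doing this for each $\chi$, we obtain
$$C=(1+\Theta)C_*,\qquad\Theta\equiv0\pmod{2^{m+1}\mathcal M}.$$

Given coordinates $(v_D,v_Z)$, there is a unique vector $\iota(v_D,v_Z)\in Y\otimes\mathbb Q_2$ extending them whose product with $A$ vanishes on the columns $Q\cup P$. On the columns $W$, that product is $(v_D,v_Z)C$. The matrix of $\iota$ has entries in $\mathcal M$. By Lemma 4.2, the $Q$- and $E$-coordinates of $\iota(v_D,0)$ are obtained from $v_D$ by a matrix with entries in $\mathcal H^1$. For $l\in L$, define
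$$j(l)=\iota\bigl((l,0)(1+\Theta)^{-1}\bigr).$$
Then $j(l)A=0$, because $lf_*=0$. As $2^{m+1}\mathcal M\subset2R$, we have $j(l)\in Y$ and
$$j(l)\equiv\iota(l,0)\pmod{2Y}.$$
The $D$-coordinates show that $j:L\to\ker\Phi$ is injective modulo 2. Both lattices have rank $2^m-1$, so $j$ is an isomorphism. By Proposition 3.2, $U_K^+\cong L$.

Finally, suppose that $j(l)$ is $G$-invariant modulo 2. Then so is $l$. By Lemma 2.3(4), all anchor coordinates of $j(l)$ vanish modulo 2. Every non-trivial character takes the value $-1$ on the type of some anchor, so the vector described in Lemma 3.3 cannot exist. Hence $\mathcal O_K^\times=\pm\mathcal O_K^+$. The primes in Lemma 4.1 may be taken arbitrarily large, and so there are infinitely many such $K$. ∎

## VI. Applications to the Unit Index

For $L$ of unit type, let $L^\chi$ be the sublattice on which $G$ acts through $\chi$, and put $q(L)=(L:\bigoplus_{\chi\neq1}L^\chi)$. The index $q^+(K)$ is a power of 2, and it equals $q(U_K^+)$.

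**Proposition 6.1 (The index of an admissible lattice).** *The values of $q(L)$ on admissible lattices are exactly the numbers $2^a$ with $0\le a\le(m-2)2^{m-1}+1$.*

*Proof.* Let $\mathcal M_0$ be the ring of $\mathbb Z_2$-valued functions on the non-trivial characters. Evaluation on generators of the $L^\chi$ embeds the dual lattice $T=\operatorname{Hom}(L,\mathbb Z_2)$ in $\mathcal M_0$, with index $q(L)$. Each coordinate projection of $T$ is surjective.

By Proposition 2.1(3), $T$ has generators $f_1,f_2,\dots$ with $g_if_i=-f_i$ for certain $g_i\in G$. Let $Z_i$ be the set of characters at which $f_i$ is odd and all earlier generators are even. These sets partition the non-trivial characters.

Fix a basis $\sigma_1,\dots,\sigma_m$ of $G$, and put $e_I=\prod_{s\in I}e_{\sigma_s}$. Among the $e_I$, select a basis for the $\mathbb F_2$-valued functions on $Z_i$, proceeding greedily in degree-lexicographic order. The selected sets $I$ form a collection $\mathcal I_i$ which is closed under taking subsets. Thus $\sum_{I\in\mathcal I_i}|I|$ is the number of edges spanned by $\mathcal I_i$ in the $m$-cube. A set of $z$ vertices spans at most $\frac12z\log_2z$ edges [6], so this sum is at most $\frac12|Z_i|\log_2|Z_i|$.

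The functions $e_If_i$, for $I\in\mathcal I_i$, are independent modulo 2. To see this, restrict a supposed relation to $Z_i$ for the largest $i$ occurring in it. They therefore form a basis of $\mathcal M_0$. Since $2^{|I|}e_If_i\in T$, we get
$$\log_2q(L)\le\tfrac12\sum_i|Z_i|\log_2|Z_i|.$$

For $s\le m$, any $s$ of the sets $Z_i$ avoid a subgroup of characters of index at most $2^s$. Together they have at most $2^m-2^{m-s}$ elements. So their sizes are majorized by $(2^{m-1},2^{m-2},\dots,1)$, and convexity gives
$$\log_2q(L)\le\sum_{s=0}^{m-1}s2^{s-1}=(m-2)2^{m-1}+1 .$$

For the converse, let $Z_s$ consist of the characters which are trivial on $\sigma_1,\dots,\sigma_{s-1}$ and non-trivial on $\sigma_s$. It has $z=2^{m-s}$ elements. The image of $R$ in $\mathbb Z_2^{Z_s}$ is spanned by the rows of a Hadamard matrix, so its index is $z^{z/2}$. A composition series supplies intermediate $R$-lattices $T_s$ of every index dividing this one.

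Let $L$ be the dual of $\bigoplus_sT_s$. Since $\sigma_s$ acts by $-1$ on the $s$th summand, $L$ is admissible. Its index $q(L)$ is the product of the indices of the $T_s$, and this can be any of the stated values. ∎

**Theorem 6.2 (Values of the unit index).** *Let $K$ be a real multi-quadratic field of degree $2^m$ in which 2 has ramification index at most 2. Then $q^+(K)$ divides $2^{(m-2)2^{m-1}+1}$.*

*Conversely, for each $a$ with $0\le a\le(m-2)2^{m-1}+1$, there are infinitely many real multi-quadratic fields $K$ of degree $2^m$ and odd discriminant with*
$$q(K)=q^+(K)=2^a,\qquad h_K=2^{\,a-m(2^{m-1}-1)}\prod_kh_k .$$

*Proof.* Combine Theorem 5.3 with Propositions 6.1 and 1.1. When every unit of $K$ is totally positive up to sign, the same holds in each quadratic subfield, so $q(K)=q^+(K)$. ∎

**Remark 6.3.** The upper bound concerns $q^+(K)$. When there are units of mixed signature, $q(K)$ can be larger. For instance, the three quadratic subfields of $\mathbb Q(\sqrt{21},\sqrt{33})$ have class number 1, so Proposition 1.1 forces $4\mid q(K)$. We have not determined the maximum of $q(K)$ over all real multi-quadratic fields of a given degree.
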